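\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\real}{{\bf R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cB}{{\cal B}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\jj}{{\bf j}}
\newcommand{\inttwo}{\int_{\real^2}}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\proof}{{\noindent \bf Proof:\ }}
\def\QED{\mbox{}\hfill$\Box$}

\begin{document}

\title{A short proof of existence and stability\\
for asymmetric Burgers vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
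Burgers vortices are steady viscous vortex tubes sustained by a linear
straining flow. Gallay and Wayne proved that they persist when the
strain is weakly asymmetric, and that they are locally unique and
stable under two-dimensional perturbations, with constants independent
of the Reynolds number. We give a short proof of these results. The
stationary equation is strongly monotone on a ball of fixed radius, and
this one inequality yields existence, uniqueness and decay of
perturbations, with no study of the resolvent of the linearized
operator. The approximate solution needed at large Reynolds numbers is
the sum of a Neumann series, which converges because $\pi^2 < 12$.
\end{abstract}

\section{Introduction}
\label{intro}

A vortex tube in a viscous fluid can reach an equilibrium if it is
stretched along its axis, because stretching concentrates the vorticity
that viscosity spreads. Burgers \cite{Bu} found this equilibrium in
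closed form for an axisymmetric strain, and his solution is a standard
model for the vortex filaments seen in turbulence. When the strain is
not axisymmetric the core becomes elliptical, the nonlinear term no
longer vanishes, and the equilibrium has to be constructed.

Formal expansions are due to Robinson and Saffman \cite{RS} at small
Reynolds numbers, and to Moffatt, Kida and Ohkitani \cite{MKO} at large
ones. Gallay and Wayne \cite{GW} proved existence, local uniqueness and
two-dimensional stability for weak asymmetry, uniformly in the Reynolds
number. Stronger asymmetry was treated in \cite{GW3} for small Reynolds
numbers, and by Maekawa \cite{M1,M2} for large ones. The survey of
Gallay and Maekawa \cite{GM} also gives existence in the whole
parameter range, by a topological argument which yields neither
uniqueness nor stability. In this paper we give a simpler proof of both
theorems of \cite{GW}, with their uniform constants.

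We first recall the setting. The strain has principal rates
$-\frac12(1+\lambda)$, $-\frac12(1-\lambda)$ and $1$, where $\lambda\in
[0,1)$ measures the asymmetry, and the viscosity is normalized to $1$.
The axial vorticity $\omega(x,t)$, $x\in\real^2$, then satisfies
\begin{equation}\label{omeq}
  \partial_t\omega + \uu\cdot\nabla\omega \,=\, \cL\omega +
  \lambda\cM\omega~, \qquad \uu \,=\, \vv[\omega]~,
\end{equation}
where $\cL = \Delta + \frac12 x\cdot\nabla + 1$, $\cM =
\frac12(x_1\partial_1 - x_2\partial_2)$, and
\begin{equation}\label{BS}
  \vv[\omega](x) \,=\, \frac1{2\pi}\inttwo \frac{(x-y)^\perp}{|x-y|^2}
  \,\omega(y)\dd y~, \qquad x^\perp = (-x_2,x_1)~.
\end{equation}
Solutions are understood in the sense of distributions, with
$\uu\cdot\nabla\omega = \div(\uu\omega)$. For $\lambda = 0$, the Burgers
vortex of circulation $\alpha\in\real$ (and Reynolds number $|\alpha|$)
is $\omega = \alpha G$, $\uu = \alpha\vv^G$, where
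\[
  G(x) \,=\, \frac1{4\pi}\,e^{-|x|^2/4}~, \qquad
  \vv^G(x) \,=\, \frac{x^\perp}{2\pi|x|^2}\bigl(1 - e^{-|x|^2/4}\bigr)~.
\]
For real functions or vector fields we write $(w,z) = \inttwo G^{-1}
w\cdot z\dd x$ and $\|w\| = (w,w)^{1/2}$. The function spaces are those
of \cite{GW}:
\[
  X \,=\, \Bigl\{w \,\Big|\, \|w\| < \infty\,,~ \inttwo w\dd x = 0\Bigr\}~,
  \qquad Y \,=\, \{w\in X \,|\, \partial_1 w, \partial_2 w \in X\}~,
\]
with $\|w\|_X = \|w\|$ and $\|w\|_Y^2 = \|w\|^2 + \|\nabla w\|^2$. The
results to be proved are Theorems~1.1 and 1.2 of \cite{GW}:

\begin{theorem}\label{thm1}
There are constants $\lambda_0, K_0 > 0$ with the following property. If
$\alpha\in\real$ and $0\le\lambda\le\lambda_0$, exactly one stationary
solution $\omega^{\alpha,\lambda}$ of \eqref{omeq} lies in the ball
$\|\omega - \alpha G\|_Y \le K_0$. It satisfies
\begin{equation}\label{mainbd}
  \|\omega^{\alpha,\lambda} - \alpha G\|_Y \,\le\,
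  K_0\,\frac{\lambda}{\lambda_0}\,\frac{|\alpha|}{1+|\alpha|}~.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
For each $\mu\in(0,1/2)$ there are constants $\lambda_1\in(0,\lambda_0]$
and $\epsilon > 0$ with the following property. If $\alpha\in\real$,
$0\le\lambda\le\lambda_1$ and $\|\omega_0 - \omega^{\alpha,\lambda}\|_X
\le\epsilon$, then \eqref{omeq} has exactly one solution with initial
value $\omega_0$ in the class $\omega - \omega^{\alpha,\lambda}\in
C^0([0,\infty),X)$. It satisfies
\begin{equation}\label{decay}
  \|\omega(t) - \omega^{\alpha,\lambda}\|_X \,\le\, e^{-\mu t}\,
  \|\omega_0 - \omega^{\alpha,\lambda}\|_X~, \qquad t\ge0~.
\end{equation}
\end{theorem}

The proof in \cite{GW} has four stages. The linearization at $\alpha G$
is inverted, using fractional powers of the harmonic oscillator,
compactness and the analytic Fredholm theorem. The limit $|\alpha|\to
\infty$ is controlled by solving a singular boundary value problem,
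using asymptotic integration at both endpoints, the maximum principle
and variation of constants. A fixed point argument then produces the
vortex, and a separate energy estimate gives its stability.

Our argument reverses this order. We write \eqref{omeq} as $\partial_t w
+ F(w) = 0$, where $w = \omega - \alpha G$. The energy estimate of
\cite[Section~5]{GW} does not require the base point to be an
equilibrium. At an arbitrary base point it says that $F$ is strongly
monotone on a ball independent of $\alpha$ (Section~\ref{monotone}). By
an observation of Zarantonello \cite{Za}, a sufficiently small step in
the direction of $-F$ is then a contraction. Thus $F$ has a zero as soon
as it has an approximate zero (Section~\ref{existence}), and the linear
theory is not needed. The approximate zero is constructed in
Section~\ref{large}, where the boundary value problem is replaced by a
Neumann series. In Section~\ref{stability} the same inequality gives
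Theorem~\ref{thm2}.

No result of the papers above is assumed. For Theorem~\ref{thm1} we use
the contraction principle and three classical inequalities, recalled
below. For Theorem~\ref{thm2} we also use Lions' existence theorem for
linear parabolic equations.


\section{Monotonicity near the symmetric vortex}
\label{monotone}

All constants $C$ and $K_i$ are independent of $\alpha\in\real$ and
$\lambda\in[0,1)$. Let
\[
  Dw \,=\, \nabla w + \tfrac12 xw \,=\, G\,\nabla(w/G)~, \qquad
  \|w\|_+ \,=\, \|Dw\|~,
\]
so that $\cL w = \div(Dw)$. We shall use $\|\cdot\|_+$ as the Hilbert
norm of $Y$, which the next lemma allows.

\begin{lemma}\label{norms}
For all $z\in Y$ and $w\in X$ we have
\begin{gather}\label{equiv}
  \|z\|^2 \le 2\|z\|_+^2~, \qquad \|z\|_+ \le \|z\|_Y \le \sqrt5\,\|z\|_+~,
  \qquad \|xz\| \le 4\|z\|_Y~, \\ \label{prod}
  \|\vv[w]\,z\| + \|\vv[z]\,w\| \,\le\, C\,\|w\|\,\|z\|_+~.
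\end{gather}
\end{lemma}

\proof For $z\in C_c^\infty(\real^2)$, an integration by parts gives
$(xz,\nabla z) = -\|z\|^2 - \frac14\|xz\|^2$. Hence
\[
  \|Dz\|^2 \,=\, \|\nabla z\|^2 - \|z\|^2~, \qquad
  \|xz\| \,=\, 2\|Dz - \nabla z\| \,\le\, 4\|\nabla z\|~,
\]
and both relations extend to $Y$ by approximation. The Gaussian
Poincar\'e inequality \cite[Section~4.1]{BGL} states that $\int G\phi^2
\le 2\int G|\nabla\phi|^2$ whenever $\int G\phi = 0$. For $\phi = z/G$
this is $\|z\|^2\le2\|z\|_+^2$. Since $\|z\|_Y^2 = \|z\|_+^2 +
2\|z\|^2$, we obtain \eqref{equiv}.

The Hardy-Littlewood-Sobolev inequality and the Sobolev embedding
$H^1(\real^2)\subset L^4(\real^2)$, see \cite{LL}, give
\begin{equation}\label{HLS}
  \|\vv[w]\|_{L^4} \le C\|w\|_{L^{4/3}} \le C\|w\|~, \qquad
  \|G^{-1/2}z\|_{L^4} \le C\|G^{-1/2}z\|_{H^1} \le C\|z\|_+~.
\end{equation}
This bounds $\|\vv[w]z\|$. The kernel in \eqref{BS} is in $L^{4/3}$
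inside the unit disk and in $L^4$ outside, so that
$\|\vv[z]\|_{L^\infty} \le C(\|z\|_{L^4} + \|z\|_{L^{4/3}}) \le
C\|z\|_+$. This bounds $\|\vv[z]w\|$. \QED

\medskip
We identify $X$ with its dual, so that $Y\subset X\subset Y'$. We denote
the duality pairing by $\langle\cdot,\cdot\rangle$ and the norm dual to
$\|\cdot\|_+$ by $\|\cdot\|_-$. A vector field $\jj$ with $\|\jj\| <
\infty$ defines an element $\div\jj$ of $Y'$ by
\begin{equation}\label{divdef}
  \langle\div\jj,z\rangle \,=\, -(\jj,Dz)~, \qquad \hbox{and}\quad
  \|\div\jj\|_- \,\le\, \|\jj\|~.
\end{equation}
The functions $z = G(\phi - \int G\phi)$ with $\phi\in C_c^\infty
(\real^2)$ are dense in $Y$, and for these \eqref{divdef} reads
$\langle\div\jj,z\rangle = -\int\jj\cdot\nabla\phi$. An identity between
such divergences and elements of $X$ therefore holds in $Y'$ if and only
if it holds in the sense of distributions.

We now set $\omega = \alpha G + w$. As $\cL G = \vv^G\cdot\nabla G = 0$,
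equation \eqref{omeq} becomes $\partial_t w + F(w) = 0$, where
\begin{gather}\label{Fdef}
  F(w) \,=\, -\cL w + \alpha(\Lambda w - \lambda\cM G) - \lambda\cM w
  + B(w,w)~, \\ \nonumber
  \Lambda w \,=\, \div\bigl(\vv^G w + \vv[w]\,G\bigr)~, \qquad
  B(w,z) \,=\, \div\bigl(\vv[w]\,z\bigr)~.
\end{gather}
Since $\cM w = \frac12\div(x_1w,-x_2w)$, every term in \eqref{Fdef} is a
divergence. By \eqref{equiv}--\eqref{divdef}, the operators $\cL$, $\cM$
and $\Lambda$ are bounded from $Y$ to $Y'$, and
\begin{equation}\label{Bbd}
  \|B(w,z)\|_- + \|B(z,w)\|_- \,\le\, C\,\|w\|\,\|z\|_+~.
\end{equation}
In particular $F : Y\to Y'$ is Lipschitz on bounded sets. Its Lipschitz
constant depends on $\alpha$, but the following lower bound does not.

\begin{proposition}\label{mono}
There exists $K_1\ge1$ such that, for all $w,z\in Y$,
\begin{equation}\label{key}
  \langle F(w+z) - F(w),z\rangle \,\ge\, \Bigl(1 - K_1\bigl(\lambda +
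  \|w\|_+ + \|z\|\bigr)\Bigr)\|z\|_+^2~.
\end{equation}
\end{proposition}

\proof We pair with $z$ the identity
\begin{equation}\label{diff}
  F(w+z) - F(w) \,=\, -\cL z + \alpha\Lambda z - \lambda\cM z
  + B(w,z) + B(z,w) + B(z,z)~.
\end{equation}
The first term gives $\|z\|_+^2$. The last four give at most $C(\lambda
+ \|w\|_+ + \|z\|)\|z\|_+^2$ in absolute value. The second gives zero,
by a cancellation discovered in \cite{GW2}. Indeed, using $\nabla G =
-\frac12xG$ and \eqref{BS}, we find
\[
  \langle\Lambda z,z\rangle \,=\, \frac12\inttwo G^{-1}\vv^G\cdot
  \nabla(z^2)\dd x + \frac1{4\pi}\inttwo\inttwo
  \frac{x\cdot y^\perp}{|x-y|^2}\,z(x)z(y)\dd y\dd x~.
\]
The first integral vanishes because $G^{-1}\vv^G$ is divergence free and
tangent to the circles $|x| = {\rm const}$. The second converges
absolutely, since $|x\cdot y^\perp|\le|x|\,|x-y|$, $xz\in L^1$ and
$|x|^{-1}*|z|\in L^\infty$. It vanishes because its integrand changes
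sign when $x$ and $y$ are exchanged. \QED


\section{Approximation at large Reynolds numbers}
\label{large}

We next look for a small $a\in Y$ at which $F$ is small. Since $F(0) =
-\alpha\lambda\cM G$, the choice $a = 0$ is good only for bounded
$\alpha$. For large $\alpha$ we follow \cite{MKO,GW} and cancel the
coefficient of $\alpha$ in \eqref{Fdef}.

\begin{proposition}\label{wexist}
The equation $\Lambda w_\infty = \cM G$ has a solution $w_\infty\in Y$.
\end{proposition}

\proof Let $\rho = |x|^2/4$, $h = \rho/(e^\rho-1)$ and $q = x_1x_2/2$.
With $\nabla^\perp = (-\partial_2,\partial_1)$, we have $\cM =
-\nabla^\perp q\cdot\nabla$ and $\nabla^\perp G = -h\vv^G$. If $w\in Y$
and $\vv[w] = \nabla^\perp(\Psi - q)$ for some function $\Psi$, it
follows that
\begin{equation}\label{factor}
  \Lambda w - \cM G \,=\, \vv^G\cdot\nabla w + \nabla^\perp\Psi\cdot
  \nabla G \,=\, \vv^G\cdot\nabla(w + h\Psi)~,
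\end{equation}
because $\vv^G\cdot\nabla h = 0$. We thus want to solve $\Delta\Psi +
h\Psi = 0$, with $\Psi - q$ decaying at infinity. For $\Psi = qf(\rho)$
one has $\Delta\Psi = q(\rho f'' + 3f')$, which leads to the integral
equation
\begin{equation}\label{inteq}
  f(\rho) \,=\, 1 + \frac12\int_0^\infty \min\Bigl(1,\frac{\sigma^2}
  {\rho^2}\Bigr)h(\sigma)f(\sigma)\dd\sigma~, \qquad \rho > 0~.
\end{equation}
On bounded continuous functions, the integral operator in \eqref{inteq}
has norm at most
\begin{equation}\label{zeta}
  \frac12\int_0^\infty\frac{\sigma}{e^\sigma-1}\dd\sigma \,=\,
  \frac{\pi^2}{12} \,<\, 1~.
\end{equation}
The Neumann series therefore converges to a bounded continuous solution
$f$. Differentiating \eqref{inteq}, we get
\[
  f'(\rho) \,=\, -\frac1{\rho^3}\int_0^\rho\sigma^2h(\sigma)f(\sigma)
  \dd\sigma~, \qquad \hbox{hence}\quad \rho f'' + 3f' \,=\, -hf~.
\]
In particular $f'$ and $\rho f''$ are bounded, so $\Psi = qf(\rho)$ is of
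class $C^2$ on all of $\real^2$, and $\Delta\Psi = -h\Psi$.

We set $w_\infty = -h\Psi$. This function is odd in $x_1$ and satisfies
$|w_\infty| + |\nabla w_\infty|\le C(1+|x|)^5G$, so it belongs to $Y$. As
$\rho\to\infty$ we have $f - 1 = \cO(\rho^{-2})$ and $f' =
\cO(\rho^{-3})$, whence $\nabla(\Psi - q) = \cO(|x|^{-3})$. The fields
$\vv[w_\infty]$ and $\nabla^\perp(\Psi - q)$ are thus both in $L^4$, with
zero divergence and with curl $w_\infty$. Their difference is harmonic
and in $L^4$, hence zero. Now \eqref{factor} applies and gives $\Lambda
w_\infty = \cM G$. \QED

\begin{corollary}\label{approx}
There exists $K_2\ge1$ such that, for each $\alpha\in\real$ and
$\lambda\in[0,1)$, some $a\in Y$ satisfies
\begin{equation}\label{abd}
  \|a\|_+ + 4\|F(a)\|_- \,\le\, K_2\,\lambda\,\frac{|\alpha|}{1+|\alpha|}~.
\end{equation}
\end{corollary}

\proof Take $a = 0$ if $|\alpha|\le1$. Otherwise take $a = \lambda
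w_\infty$, for which
\[
  F(a) \,=\, -\lambda\cL w_\infty + \lambda^2\bigl(B(w_\infty,w_\infty)
  - \cM w_\infty\bigr)
\]
does not depend on $\alpha$ and satisfies $\|F(a)\|_-\le C\lambda$. \QED


\section{Existence and uniqueness of the vortex}
\label{existence}

{\bf Proof of Theorem~\ref{thm1}.} We define
\[
  K_0 \,=\, \frac1{10K_1}~, \qquad \lambda_0 \,=\, \frac{K_0}{\sqrt5\,K_2}~,
  \qquad \cB \,=\, \{w\in Y \,|\, \|w\|_Y\le K_0\}~,
\]
and we fix $\alpha\in\real$ and $\lambda\in[0,\lambda_0]$. If $w,\tilde w
\in\cB$, then $\lambda + \|w\|_+ + \|\tilde w - w\|\le4K_0$, so
\eqref{key} gives
\begin{equation}\label{strong}
  \langle F(\tilde w) - F(w),\tilde w - w\rangle \,\ge\,
  \tfrac12\|\tilde w - w\|_+^2~.
\end{equation}
Hence $F$ has at most one zero in $\cB$.

Let $a$ be given by Corollary~\ref{approx}, let $r = 4\|F(a)\|_-$, and
let $\cB' = \{w\in Y \,|\, \|w - a\|_+\le r\}$. By \eqref{equiv} and
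\eqref{abd}, every $w\in\cB'$ satisfies
\begin{equation}\label{ballbd}
  \|w\|_Y \,\le\, \sqrt5\,(\|a\|_+ + r) \,\le\,
  K_0\,\frac{\lambda}{\lambda_0}\,\frac{|\alpha|}{1+|\alpha|}~.
\end{equation}
In particular $\cB'\subset\cB$, and it only remains to find a zero of $F$
in $\cB'$.

Let $J : Y'\to Y$ be the Riesz isometry and $L\ge1$ a Lipschitz constant
of $JF$ on $\cB$, both for the norm $\|\cdot\|_+$. As in \cite{Za}, we
consider
\[
  T(w) \,=\, w - \tau JF(w)~, \qquad \tau \,=\, \frac{1}{2L^2}~.
\]
Expanding the square and using \eqref{strong}, we find for $w,\tilde w
\in\cB$
\[
  \|T(\tilde w) - T(w)\|_+^2 \,\le\, (1 - \tau + \tau^2L^2)
  \|\tilde w - w\|_+^2 \,\le\, (1 - \tau/4)^2\|\tilde w - w\|_+^2~.
\]
If $w\in\cB'$, it follows that
\[
  \|T(w) - a\|_+ \,\le\, \|T(w) - T(a)\|_+ + \tau\|F(a)\|_- \,\le\,
  (1 - \tau/4)\,r + \tau r/4 \,=\, r~.
\]
The step $\tau$ depends on $\alpha$, but it has cancelled. Thus $T$ is a
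strict contraction of $\cB'$ into itself. Its fixed point
$w^{\alpha,\lambda}$ is a zero of $F$, and $\omega^{\alpha,\lambda} =
\alpha G + w^{\alpha,\lambda}$ satisfies \eqref{mainbd} by
\eqref{ballbd}. \QED


\section{Stability of the vortex}
\label{stability}

The decay estimate \eqref{decay} follows at once from \eqref{key} with
base point $w^{\alpha,\lambda}$. The rest of this section concerns the
Cauchy problem, for which \cite{GW} refers to earlier work. The
arguments are the usual ones for the planar Navier-Stokes equations,
and we include them to keep the proof self-contained.

We use the following theorem of J.-L.~Lions, valid for any continuous and
dense inclusion $Y\subset X$ of separable Hilbert spaces, see
\cite[Theorem~10.9]{Br} and \cite[Chapter~III, Lemma~1.2]{Te}. Suppose
that $A : Y\to Y'$ is linear and bounded, with $\langle Az,z\rangle\ge
\frac12\|z\|_+^2$. Given $z_0\in X$ and $g\in L^2(\real_+,Y')$, the
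problem
\begin{equation}\label{lin}
  \partial_tz + Az \,=\, g~, \qquad z(0) \,=\, z_0~,
\end{equation}
has a unique solution in $C^0([0,\infty),X)\cap L^2_{\rm loc}
([0,\infty),Y)$. Moreover $\|z\|^2$ is locally absolutely continuous,
with derivative $2\langle\partial_tz,z\rangle$. It follows that
$\frac{\rm d}{{\rm d}t}\|z\|^2 + \frac12\|z\|_+^2\le2\|g\|_-^2$, and
therefore
\begin{equation}\label{linbd}
  \|z\|_E \,:=\, \sup_{t\ge0}\|z(t)\| + \|z\|_{L^2(\real_+,Y)} \,\le\,
  C\bigl(\|z_0\| + \|g\|_{L^2(\real_+,Y')}\bigr)~,
\end{equation}
where $C$ does not depend on $A$. Here $E$ is the Banach space
$C_b^0([0,\infty),X)\cap L^2(\real_+,Y)$.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm2}.} Let $\delta = \frac12 - \mu$, and
choose $\lambda_1\in(0,\lambda_0]$ with $K_1(1+K_2)\lambda_1\le\delta$.
Fix $\alpha\in\real$ and $\lambda\in[0,\lambda_1]$, and write $w =
w^{\alpha,\lambda}$. The perturbation $z = \omega -
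\omega^{\alpha,\lambda}$ has to solve $\partial_tz + F(w+z) = 0$, with
initial value $z_0 = \omega_0 - \omega^{\alpha,\lambda}$. Since $F(w) =
0$ and $\|w\|_+\le K_2\lambda$, Proposition~\ref{mono} gives
\begin{equation}\label{key2}
  \langle F(w+z),z\rangle \,\ge\, \bigl(1 - \delta - K_1\|z\|\bigr)
  \|z\|_+^2~, \qquad z\in Y~.
\end{equation}

\medskip\noindent{\bf 1)} {\em Global existence.} By \eqref{diff} we have
$F(w+z) = Az + B(z,z)$, where $A : Y\to Y'$ is linear and bounded.
Replacing $z$ by $\theta z$ in \eqref{key2} and letting $\theta\to0$, we
see that $\langle Az,z\rangle\ge\frac12\|z\|_+^2$. For $y\in E$, let
$\Phi(y)$ be the solution of \eqref{lin} with $g = -B(y,y)$. If
$\|z_0\|\le\epsilon$, then \eqref{Bbd} and \eqref{linbd} give
\begin{align*}
  \|\Phi(y)\|_E \,&\le\, K_3\bigl(\epsilon + \|y\|_E^2\bigr)~, \\
  \|\Phi(y) - \Phi(\tilde y)\|_E \,&\le\, K_3\bigl(\|y\|_E +
  \|\tilde y\|_E\bigr)\|y - \tilde y\|_E~,
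\end{align*}
for an absolute constant $K_3$. We choose $\epsilon > 0$ with
$4K_3^2\epsilon < 1$ and $2K_1K_3\epsilon\le\delta$. Then $\Phi$ is a
strict contraction of the ball $\|y\|_E\le2K_3\epsilon$ into itself. Its
fixed point $z$ is a global solution, and $K_1\|z(t)\|\le\delta$ for all
$t\ge0$.

\medskip\noindent{\bf 2)} {\em Decay.} As $1 - 2\delta = 2\mu$, we deduce
from \eqref{key2} and \eqref{equiv} that
\[
  \frac12\frac{\rm d}{{\rm d}t}\|z\|^2 \,=\, -\langle F(w+z),z\rangle
  \,\le\, -2\mu\|z\|_+^2 \,\le\, -\mu\|z\|^2
\]
for almost every $t$. This proves \eqref{decay}.

\medskip\noindent{\bf 3)} {\em Uniqueness.} Let $\omega,\tilde\omega$ be
two solutions in the class of the theorem with the same initial value.
Set $\zeta = \omega - \tilde\omega$ and $S = \frac12\,{\rm diag}
(1+\lambda,1-\lambda)$. Then
\[
  \partial_t\zeta \,=\, \Delta\zeta + \div(\zeta Sx - \jj)~, \qquad
  \jj \,=\, \vv[\zeta]\,\omega + \vv[\tilde\omega]\,\zeta~.
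\]
The functions $\zeta$, $x\zeta$ and $\jj$ are continuous in time with
values in $L^1$, and \eqref{HLS} gives $\|\jj\|_{L^1}\le C(\|\omega\| +
\|\tilde\omega\|)\|\zeta\|_{L^{4/3}}$. The Fourier transform of $\zeta$
is thus a $C^1$ solution of $(\partial_t + S\xi\cdot\nabla_\xi + |\xi|^2)
\hat\zeta = -i\xi\cdot\hat\jj$. Integrating along characteristics and
transforming back, we obtain
\[
  \zeta(x,t) \,=\, -\int_0^t\!\inttwo\nabla P_s(x - e^{-sS}y)\cdot
  e^{-sS}\jj(y,t-s)\dd y\dd s~,
\]
where $P_s$ is the centered Gaussian density with covariance $2\int_0^s
e^{-2\sigma S}\dd\sigma$. For $s\le1$ we have $\|\nabla P_s\|_{L^{4/3}}
\le Cs^{-3/4}$. Hence, for $t_0\le1$,
\[
  \sup_{[0,t_0]}\|\zeta\|_{L^{4/3}} \,\le\, C\,t_0^{1/4}\,
  \sup_{[0,1]}\bigl(\|\omega\| + \|\tilde\omega\|\bigr)\,
  \sup_{[0,t_0]}\|\zeta\|_{L^{4/3}}~,
\]
so $\zeta = 0$ on $[0,t_0]$ if $t_0$ is small. The argument can be
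restarted from any time at which $\zeta$ vanishes, and by continuity
$\zeta\equiv0$. \QED

\medskip
We end with three comments on the proof.

\medskip\noindent{\bf a)} The profile $w_\infty$ is the one found in
\cite{MKO} and constructed in \cite[Proposition~3.1]{GW}. The reduction
\eqref{factor} appears there in polar coordinates, and in a general form
in the work of Dolce and Donati \cite{DD}. Our way of solving the reduced
equation comes from potential scattering: \eqref{inteq} is a zero-energy
scattering equation, and \eqref{zeta} is the condition of Jost and Pais
\cite{JP} and Bargmann \cite{Ba} for the potential $-h$ in the second
angular mode.

\medskip\noindent{\bf b)} Proposition~\ref{wexist} is necessary for
Theorem~\ref{thm1}. Indeed, fix $\lambda > 0$ and suppose that
$w^{\alpha,\lambda}$ stays bounded in $Y$ as $\alpha\to\infty$. Dividing
the equation $F(w^{\alpha,\lambda}) = 0$ by $\alpha$, we see that any weak
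limit point $w$ satisfies $\Lambda w = \lambda\cM G$.

\medskip\noindent{\bf c)} Section~4 of \cite{GW} also discusses
smoothness, positivity and higher order expansions of
$\omega^{\alpha,\lambda}$. These complements are not part of the two
theorems, and we have not revisited them.


\end{document}
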